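# A sharp stability criterion and error estimates for high order algorithms for the fractional substantial diffusion equation with truncated Lévy flights

Claude

*Autonomous unpublished manuscript*

**Abstract.** The law of a functional of truncated Lévy flights is recovered by solving a fractional substantial diffusion equation for many values of a Fourier parameter $\rho$. Chen and Deng proposed difference schemes of order $\nu$ in time and two in space, and proved stability and convergence for $\nu=1$. For $1\le\nu\le6$ we obtain the following results: 1. a necessary and sufficient condition for stability in the maximum norm, which shows that unconditional stability holds exactly when the fractional order $\gamma$ lies below an explicit threshold; 2. the error bound $\mathcal O(\tau^\nu+h^2)$ under the original truncation hypothesis, with a stability constant independent of $\rho$ and of the final time; 3. error bounds without regularity assumptions on the solution, including a sharp temporal bound that is uniform in $\rho$.

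**Key words.** fractional substantial derivative, truncated Lévy flights, high order algorithm, maximum norm, numerical stability and convergence

**AMS subject classifications.** 26A33, 65M06, 65M12, 65M15

## 1. Introduction

A random walk with power law waiting times and exponentially tempered power law jumps models anomalous transport with finite spatial moments. Many observables of such a walk are functionals $A=\int_0^tU(x(s))\,ds$, where $U$ is real. Their Fourier transforms $G(x,\rho,t)$ satisfy a backward Feynman–Kac equation [2, 3]. With a force term added, it reads

$$
\begin{cases}{}^s_cD_t^\gamma G=K\nabla_x^{\alpha,\lambda}G+f,& x\in(a,b),\ t>0,\\ G(x,\rho,0)=G_0(x),&x\in(a,b),\\ G(x,\rho,t)=0,&x\notin(a,b).\end{cases}\tag{1.1}
$$

Here $0<\gamma<1<\alpha<2$, $K>0$, $\lambda>0$ and $\rho\in\mathbb R$.

**Definition 1.1** ([3]). With $J=\sqrt{-1}$, the Caputo fractional substantial derivative is

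$$
{}^s_cD_t^\gamma G=\frac1{\Gamma(1-\gamma)}\int_0^t(t-s)^{-\gamma}e^{J\rho U(x)(t-s)}\big(\partial_s-J\rho U(x)\big)G(x,\rho,s)\,ds.
$$

The Riesz tempered derivative $\nabla_x^{\alpha,\lambda}$ has the symbol $-\kappa_\alpha[(\lambda+J\xi)^\alpha+(\lambda-J\xi)^\alpha-2\lambda^\alpha]$, where $\kappa_\alpha=1/(2\cos(\alpha\pi/2))$.

Chen and Deng [3] discretize (1.1) by tempered Grünwald differences in space and by Lubich's fractional backward difference formulas (BDF) [12] of order $\nu\le4$ in time. For $\nu=1$ they prove unconditional stability and an error bound $\mathcal O(\tau+h^2)$ [3, Theorems 2.15–2.17]. The higher orders are tested numerically.

For the Laplacian, first order schemes are analyzed in [6, 7, 10] and a second order scheme in [4]. Shi and Chen [14] treat all six BDF methods when $-J\rho U$ is replaced by a positive constant. The closest result for variable $U$ is due to Sun, Nie and Deng [15], who prove order $\nu\le6$ in $L^2$ for the Laplacian with nonsmooth data. They assume that $\tau$ is small in terms of $|\rho|\|U\|_\infty$, and their constants depend on this quantity. Fourier inversion, however, involves large $\rho$. To our knowledge, the range of parameters in which the high order schemes of [3] are stable has not been determined.

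We determine this range. Let $\delta_\nu(\zeta)=\sum_{j=1}^\nu(1-\zeta)^j/j$ and $\operatorname{osc}U=\sup U-\inf U$. For $0\le\theta\le\infty$ put

$$
\Lambda_\nu(\theta)=\sup\big\{\arg\delta_\nu(e^{J\psi}\zeta)-\arg\delta_\nu(\zeta):\ |\zeta|<1,\ |\psi|\le\theta\big\}.
$$

Our main result (Theorems 2.5 and 2.8) is that the scheme is stable in the maximum norm, uniformly over all $\tau,h,\rho,U$ with $\tau|\rho|\operatorname{osc}U\le\theta$, **if and only if**

$$
\gamma\Lambda_\nu(\theta)<\pi.\tag{1.2}
$$

For every $\gamma<1$ this holds with some $\theta>0$. For $\theta=\infty$, that is, for unconditional stability, it becomes $\gamma<\gamma_\nu:=\pi/(2\pi-2\vartheta_\nu)$. Here $\vartheta_\nu$ is the stability angle of the BDF method [8, §V.2]. The rounded values are as follows.

| $\nu$ | 1, 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| $\vartheta_\nu$ | 90° | 86.03° | 73.35° | 51.84° | 17.84° |
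| $\gamma_\nu$ | 1 | 0.958 | 0.844 | 0.702 | 0.555 |

Section 2 proves the criterion and the error bound $\mathcal O(\tau^\nu+h^2)$. Section 3 gives error bounds that require no regularity of the solution, one of them uniform in $\rho$. The last section contains concluding remarks.

## 2. Stability and convergence of the high order schemes

We recall the schemes in §2.1 and estimate the entries of the discrete resolvent in §2.2. Stability and convergence are proved in §2.3, and the necessity of (1.2) in §2.4.

Positive constants $C,c$ may depend on $\alpha,\gamma,\lambda,K,\nu,b-a$, on $\theta$, and on the parameter $r_3$ below. Unless stated otherwise, they are independent of $\tau,h,n,\rho$ and $U$.

### 2.1. The numerical schemes

Let $h=(b-a)/M$, $x_i=a+ih$ and $t_n=n\tau$. Grid functions are indexed by $1\le i\le M-1$ and extended by zero. We write $\langle u,v\rangle=\sum u_i\bar v_i$ and $|v|_2^2=\langle v,v\rangle$. The discrete $L^p$ norm is $\|v\|_p=(h\sum|v_i|^p)^{1/p}$, and $\|v\|_\infty$ is the maximum norm.

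Let $g_j=(-1)^j\binom\alpha j$, with $g_j=0$ for $j<0$, and put

$$
r_1=\tfrac\alpha2+r_3,\qquad r_2=1-\tfrac\alpha2-2r_3,\qquad \varpi_j=r_1g_j+r_2g_{j-1}+r_3g_{j-2},
$$

$$
\kappa=-K\kappa_\alpha\tau^\gamma h^{-\alpha},\qquad s_1=\kappa(e^{\lambda h}\varpi_0+e^{-\lambda h}\varpi_2),\qquad s_k=\kappa e^{-k\lambda h}\varpi_{k+1}\quad(k\ge2).
$$

We fix $r_3$ in the interval [3, (2.16)], which contains $0$. By [3, Lemmas 2.9 and 2.10], all $s_k$ are nonnegative, and the matrix $S=-\kappa H$ of that paper acts by

$$
(Sv)_i=\sum_{k\ge1}s_k(2v_i-v_{i+k}-v_{i-k}).
$$

Hence, with the sum taken over all pairs of integers,

$$
\langle Su,v\rangle=\sum_{i<j}s_{j-i}(u_i-u_j)\overline{(v_i-v_j)}.\tag{2.1}
$$

Since $\varpi_j\sim j^{-1-\alpha}/\Gamma(-\alpha)$, there is an integer $k_0$ such that

$$
s_k\le C\kappa k^{-1-\alpha}\quad(k\ge1),\qquad s_k\ge c\kappa e^{-k\lambda h}k^{-1-\alpha}\quad(k\ge k_0).\tag{2.2}
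$$

For $\nu\le6$, the polynomial $\delta_\nu(\zeta)/(1-\zeta)$ has no zero in the closed unit disc and equals $1$ at $\zeta=1$. Moreover, $\sup_{|\zeta|<1}|\arg\delta_\nu(\zeta)|=\pi-\vartheta_\nu$. These are the zero stability and the $A(\vartheta_\nu)$ stability of BDF [8]. The first property gives $\Lambda_\nu(\theta)\le\pi+C\theta$. The second, applied at conjugate points, gives $\Lambda_\nu(\theta)=2(\pi-\vartheta_\nu)$ for $\theta\ge\pi$. This justifies the comments after (1.2).

Set $\theta_i=\tau\rho U(x_i)$, $\Phi=\operatorname{diag}(e^{J\theta_i})$, and

$$
\omega(\zeta)=\delta_\nu(\zeta)^\gamma=\sum_{k\ge0}\omega_k\zeta^k,\qquad
\beta(\zeta)=\omega(\zeta)\Big(\frac\zeta{1-\zeta}+\sum_{j=1}^{\nu-1}c_j\zeta^j\Big)=\sum_{n\ge1}\beta_n\zeta^n.
$$

The scheme is

$$
\sum_{k=0}^{n-1}\omega_k\Phi^kG^{n-k}+SG^n=\beta_n\Phi^nG_0+\tau^\gamma f^n,\qquad n\ge1.\tag{2.3}
$$

With all $c_j=0$ this is the scheme [3, (2.31)]. The *corrected* scheme uses the coefficients of [11, 15], which are determined by

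$$
\beta(e^{-z})=z^{\gamma-1}\big(1+\mathcal O(z^\nu)\big).
$$

This section applies to both choices. In both, $\beta$ is $(1-\zeta)^{\gamma-1}$ times a function analytic in a larger disc, and $\beta_n\sim n^{-\gamma}/\Gamma(1-\gamma)$.

### 2.2. A pointwise estimate for the discrete resolvent

**Lemma 2.1.** For every integer $k\ge1$ and every real $\ell\ge1$,

$$
\sum_{i\in\mathbb Z}|v_{i+k}-v_i|^2\le C\frac{k^\alpha}\kappa\langle Sv,v\rangle,\qquad
\|v\|_\infty^2\le\frac C\ell\Big(|v|_2^2+\frac{\ell^\alpha}\kappa\langle Sv,v\rangle\Big).\tag{2.4}
$$

In particular, $\langle Sv,v\rangle\ge c\tau^\gamma|v|_2^2$.

*Proof.* Denote the first sum by $V_k$. For $k\ge M$ it equals $2|v|_2^2$, so we may assume $k\le M$. Average the inequality $V_k\le2V_j+2V_{j+k}$ over $k_0k\le j<(k_0+1)k$. By (2.2), the result is at most $Ck^\alpha\kappa^{-1}\sum_js_jV_j$. This proves the first estimate, and $k=M$ gives the last one.

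Let $A_k$ be the mean of $v_i,\dots,v_{i+k-1}$. Then $|A_k-A_{2k}|\le(V_k/k)^{1/2}$ and $|A_k|\le k^{-1/2}|v|_2$. Telescope from $A_1=v_i$ to the largest power of two not exceeding $\ell$. Since $\alpha>1$, this gives the second estimate. ∎

The next proof uses conjugation by weights, as in Combes and Thomas [5], and the removal of long jumps familiar from heat kernel estimates [1].

**Lemma 2.2.** Let $\mu>0$ and $N(v)^2=\mu|v|_2^2+\langle Sv,v\rangle$, and let $N^*$ be the dual norm. Suppose that a complex diagonal matrix $D$ satisfies $N(v)\le C_0N^*((D+S)v)$ for all $v$. Then

$$
|[(D+S)^{-1}]_{ij}|\le C\mu^{-1}P_{ij},\qquad P_{ij}=\ell^{-1}(1+|i-j|/\ell)^{-1-\alpha},
$$

where $\ell=\max\{1,(C_1\kappa/\mu)^{1/\alpha}\}$. The constants $C$ and $C_1\ge1$ depend on $D$ and $\mu$ only through $C_0$.

*Proof.* Put $\alpha'=(1+\alpha)/2$. For $\ell\le r\le\infty$, let $S_r$ be $S$ with the entries at distance greater than $r$ from the diagonal deleted. Let $W=\operatorname{diag}(w_i)$ be positive, with

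$$
|\log(w_i/w_k)|\le\alpha'\log(1+|i-k|/\ell)\qquad\text{for }|i-k|\le r.\tag{2.5}
$$

Put $q_{ik}=\log(w_i/w_k)$ for $|i-k|\le r$, and $q_{ik}=0$ otherwise. The matrix $Q=WS_rW^{-1}-S$ has zero diagonal and off-diagonal entries $-s_{|i-k|}(q_{ik}+q'_{ik})$, where

$$
q_{ik}^2+|q'_{ik}|\le C\min\{(|i-k|/\ell)^2,(|i-k|/\ell)^{\alpha'}\}.
$$

As $\alpha'<\alpha<2$, the row and column sums of $s_{|i-k|}(q_{ik}^2+|q'_{ik}|)$ are at most $C\kappa\ell^{-\alpha}\le C\mu/C_1$. We estimate the part of $Q$ containing $q'$ by Schur's test. For the other part, antisymmetry gives

$$
\sum_{i\ne k}s_{|i-k|}q_{ik}u_k\bar v_i=\tfrac12\sum_{i\ne k}s_{|i-k|}q_{ik}\big[(u_k-u_i)\bar v_i+u_i(\bar v_i-\bar v_k)\big],
$$

and we apply the Cauchy–Schwarz inequality and (2.1). Altogether,

$$
|\langle Qu,v\rangle|\le CC_1^{-1/2}N(u)N(v).
$$

For large $C_1$ it follows that $N(v)\le2C_0N^*(W(D+S_r)W^{-1}v)$.

We have $\|v\|_\infty\le C(\mu\ell)^{-1/2}N(v)$, by (2.4) if $\ell>1$ and trivially if $\ell=1$. By duality, the unit vectors satisfy $N^*(e_j)\le C(\mu\ell)^{-1/2}$. Taking $v=W(D+S_r)^{-1}e_j$, we obtain

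$$
|[(D+S_r)^{-1}]_{ij}|\le C(\mu\ell)^{-1}w_j/w_i.\tag{2.6}
$$

First choose $w_k=(1+|k-j|/\ell)^{\alpha'}$. With $r=\infty$, this proves the lemma for $|i-j|\le3\ell$. Since $\alpha'>1$, it also shows that every $(D+S_r)^{-1}$ has absolute row and column sums at most $C/\mu$.

If $|i-j|>3\ell$, take $r=|i-j|/3$ and $w_k=(1+r/\ell)^{|k-j|/r}$. Then (2.5) holds by concavity of the logarithm. In the identity

$$
(D+S)^{-1}=(D+S_r)^{-1}+(D+S_r)^{-1}(S_r-S)(D+S)^{-1},
$$

the $(i,j)$ entry of the first term is at most $C(\mu\ell)^{-1}(1+r/\ell)^{-3}$, by (2.6). That of the second is at most $C\mu^{-2}\kappa r^{-1-\alpha}\le C\mu^{-1}\ell^\alpha r^{-1-\alpha}$. ∎

Changing $C_1$ changes $P$ only by a bounded factor. We shall use that $P$ is symmetric and that

$$
\sum_jP_{ij}\le C,\qquad\sum_j|i-j|P_{ij}\le C\ell.\tag{2.7}
$$

### 2.3. Proof of the numerical stability and convergence

We work under either of the following conditions.

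- **(A)** $\tau|\rho|\operatorname{osc}U\le\theta$, where $\theta\in[0,\infty]$ is fixed and $\gamma\Lambda_\nu(\theta)<\pi$.
- **(B)** $U$ is Lipschitz and $\tau^{\alpha+\gamma}(|\rho|\operatorname{Lip}U)^\alpha\le c_*$, where $c_*>0$ is a sufficiently small constant.

Condition (B) admits every $\gamma$, and allows $|\rho|$ of order $\tau^{-1-\gamma/\alpha}$. For Lipschitz $U$ we write $\varepsilon=\tau h|\rho|\operatorname{Lip}U$, so that $|\theta_i-\theta_j|\le\varepsilon|i-j|$.

**Lemma 2.3.** Assume (A) or (B). Let $|\zeta|<1$, $D=\omega(\Phi\zeta)$ and $E(v)^2=\sum_i|D_i||v_i|^2+\langle Sv,v\rangle$. For each $v$ there is $v'$ such that

$$
E(v')\le CE(v),\qquad\operatorname{Re}\langle(D+S)v,v'\rangle\ge cE(v)^2.
$$

*Proof.* Under (A), the numbers $0$ and $\arg D_i$ lie in an interval of length at most $\gamma\max\{\Lambda_\nu(\theta),\pi\}<\pi$. If $\varphi$ is its midpoint, we take $v'=e^{J\varphi}v$.

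Under (B), extend $U$ to $\mathbb R$ with the same Lipschitz constant. Near $\zeta=1$ we have $|\arg\omega|\le(1+\gamma)\pi/4$ in the disc. Choose a Lipschitz function $\chi$ with values in $[0,1]$ that equals $1$ outside this neighborhood and vanishes in a smaller one. Then $\varphi=\frac12\chi\arg\omega$ is Lipschitz on the closed disc, and both $|\varphi|$ and $|\arg\omega-\varphi|$ are at most $(1+\gamma)\pi/4$. The numbers $y_i=\exp(J\varphi(e^{J\theta_i}\zeta))$ therefore satisfy

$$
\operatorname{Re}y_i\ge c,\qquad\operatorname{Re}(D_i\bar y_i)\ge c|D_i|,\qquad|y_i-y_j|\le C\min\{1,\varepsilon|i-j|\}.
$$

Also, $|D_i|\ge c$ whenever $y_i\ne1$.

Put $v_i'=y_iv_i$, so that

$$
v'_i-v'_j=y_j(v_i-v_j)+(y_i-y_j)v_i.
$$

Label each pair with $y_i\ne y_j$ so that $y_i\ne1$. By (2.2),

$$
\sum_{\text{pairs}}s_{|i-j|}|y_i-y_j|^2|v_i|^2\le C\kappa\varepsilon^\alpha\sum_i|D_i||v_i|^2\le Cc_*E(v)^2.
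$$

Now (2.1) gives $E(v')\le CE(v)$ and $\operatorname{Re}\langle(D+S)v,v'\rangle\ge(c-C\sqrt{c_*})E(v)^2$. ∎

In particular, $(\omega(\Phi\zeta)+S)^{-1}=\sum_{n\ge0}\mathcal R_n\zeta^n$ is analytic in the unit disc. Let $\mu_0$ be the largest number such that

$$
\mu_0|v|_2^2\le\langle Sv,v\rangle+\sum_i|e^{J\theta_i}-e^{J\phi}|^\gamma|v_i|^2\qquad\text{for all }v\text{ and all }\phi\in\mathbb R.\tag{2.8}
$$

Lemma 2.1 gives $\mu_0\ge c\tau^\gamma$.

**Lemma 2.4.** Assume (A) or (B). For $1\le p\le\infty$ and $n\ge1$,

$$
\|\mathcal R_0\|_p\le\frac C{1+\mu_0},\qquad\|\mathcal R_n\|_p\le\frac{Cn^{\gamma-1}}{(1+\mu_0n^\gamma)^2}.
$$

*Proof.* For the first bound apply Lemma 2.2 with $D=\omega_0I$ and $\mu=1+\mu_0$, and use (2.7).

For the second, put

$$
z=n^{-1}+J\phi,\qquad m_i=n^{-1}+|e^{J\theta_i}-e^{J\phi}|,\qquad\mu=n^{-\gamma}+\mu_0,
$$

and let $D=\omega(\Phi e^{-z})$ and $R=(D+S)^{-1}$. Since $|1-e^{J\theta_i-z}|$ is comparable to $m_i$, we have

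$$
|D_i|\ge cm_i^\gamma,\qquad|D_i^{(k)}|\le C_km_i^{\gamma-k},\tag{2.9}
$$

where derivatives are taken in $z$. Thus $N\le CE$, and Lemma 2.3 gives $E(v)^2\le CN^*((D+S)v)E(v)$. By Lemma 2.2,

$$
|R_{ij}|\le C\mu^{-1}P_{ij}.\tag{2.10}
$$

The right side does not depend on $\phi$. This lets us integrate entry by entry before taking norms, which is needed because $\max_im_i^{-1}$ may be of order $n$ for every $\phi$.

Fix an integer $q$ with $q(1-\gamma)>\nu+1$. Cauchy's formula gives

$$
\mathcal R_n=\frac{(-n)^{-q}}{2\pi}\int_{-\pi}^\pi e^{nz}R^{(q)}\,d\phi.\tag{2.11}
$$

The matrix $R^{(q)}$ is a linear combination of products

$$
RD^{(k_1)}R\cdots D^{(k_r)}R,\qquad1\le r\le q,\quad k_l\ge1,\quad k_1+\dots+k_r=q.
$$

The $(i,j)$ entry of such a product is a sum over chains $i=i_0,i_1,\dots,i_{r+1}=j$. Let $\underline m$ be the least $m_{i_l}$ along a chain. By (2.9) and (2.10), the chain contributes at most

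$$
C\mu^{-r-1}P_{i_0i_1}\cdots P_{i_ri_{r+1}}\,\underline m^{-(q-r\gamma)}.
$$

For $\xi>1$, whatever the phases are,

$$
\int_{-\pi}^\pi\underline m^{-\xi}\,d\phi\le\sum_l\int_{-\pi}^\pi m_{i_l}^{-\xi}\,d\phi\le Cn^{\xi-1}.\tag{2.12}
$$

Therefore

$$
|(\mathcal R_n)_{ij}|\le\frac C{n\mu}\sum_{r=1}^q(\mu n^\gamma)^{-r}(P^{r+1})_{ij}.
$$

Since $\mu n^\gamma=1+\mu_0n^\gamma\ge1$ and $\|P\|_p\le C$, the lemma follows. ∎

**Theorem 2.5.** Let $1\le\nu\le6$ and assume (A) or (B). For all $\tau,h$, all $n\ge1$ and $1\le p\le\infty$, the solution of (2.3) satisfies

$$
\|G^n\|_p\le\frac C{1+\mu_0n^\gamma}\Big(\|G_0\|_p+t_n^\gamma\max_{j\le n}\|f^j\|_p\Big),\qquad\text{where }\mu_0n^\gamma\ge ct_n^\gamma.\tag{2.13}
$$

In particular, the scheme is unconditionally stable if $\gamma<\gamma_\nu$.

*Proof.* We have $G^n=\sum_{j=1}^n\mathcal R_{n-j}(\beta_j\Phi^jG_0+\tau^\gamma f^j)$. Lemma 2.4 and comparison with an integral give

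$$
\sum_{k<n}\|\mathcal R_k\|_p\le\frac{Cn^\gamma}{1+\mu_0n^\gamma}.
$$

This bounds the force term. Since $|\beta_j|\le Cj^{-\gamma}$, it also bounds the terms in $G_0$ with $j\ge n/2$. The remaining terms sum to at most

$$
Cn^{\gamma-1}(1+\mu_0n^\gamma)^{-2}\sum_{j<n/2}j^{-\gamma}\|G_0\|_p\le C(1+\mu_0n^\gamma)^{-2}\|G_0\|_p.\qquad∎
$$

**Theorem 2.6.** Let $1\le\nu\le6$ and assume (A) or (B). Suppose, as in [3, (2.27)], that the solution of (1.1) satisfies (2.3) up to a residual of modulus at most $C_G\tau^\gamma(\tau^\nu+h^2)$. Then, for $1\le p\le\infty$,

$$
\|G(\cdot,\rho,t_n)-G^n\|_p\le C\,C_G\min\{1,t_n^\gamma\}(\tau^\nu+h^2).
$$

*Proof.* The error solves (2.3) with zero initial value and a force bounded by $C_G(\tau^\nu+h^2)$. Apply (2.13). ∎

### 2.4. Necessity of the criterion

Instability arises when rapidly alternating phases are averaged by the spatial operator. In this subsection $v$ denotes the nodal values of a fixed nonzero function in $C_c^\infty(a,b)$. Recall that $\mathcal R_0=(\omega_0I+S)^{-1}$.

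**Lemma 2.7.** We have $\|\mathcal R_0v-v/\omega_0\|_2\le C\tau^\gamma$. If $(y_i)$ is a fixed periodic sequence with mean zero, then $\|\mathcal R_0(yv)\|_2\to0$ as $h\to0$ and $\kappa\to\infty$.

*Proof.* By (2.2), $\|Sv\|_\infty\le C\kappa\sum_kk^{-1-\alpha}\min\{1,(kh)^2\}\le C\tau^\gamma$. This proves the first claim.

Let $u=\mathcal R_0(yv)$. Then $\omega_0|u|_2^2+\langle Su,u\rangle=\langle yv,u\rangle$, so both terms on the left are at most $C|v|_2^2$. The partial sums of $y$ are bounded. Summation by parts and (2.4) with $k=1$ now give $|\langle yv,u\rangle|\le C(h+\kappa^{-1/2})|v|_2^2$. ∎

**Theorem 2.8.** Fix $T>0$ and $\theta\in[0,\infty]$. If $\gamma\Lambda_\nu(\theta)\ge\pi$, there is no constant $C$ such that

$$
\|G^n\|_\infty\le C\Big(\|G_0\|_\infty+t_n^\gamma\max_{j\le n}\|f^j\|_\infty\Big),\qquad t_n\le T,\tag{2.14}
$$

holds for all grids and data with $\tau|\rho|\operatorname{osc}U\le\theta$. If $\gamma\Lambda_\nu(\theta)>\pi$, then already for $f=0$ the supremum of $\|G^n\|_\infty/\|G_0\|_\infty$ over these grids and data grows at least exponentially along a sequence of $n$.

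*Proof.* Fix a real $\psi$ with $|\psi|\le\theta$ and a rational $\sigma\in(0,1)$. Choose $U$ piecewise linear so that $(\theta_i)$ is a fixed periodic sequence, equal to $\psi$ on a fraction $\sigma$ of the nodes and to $0$ on the others. Put

$$
\omega_\sigma(\zeta)=\sigma\omega(e^{J\psi}\zeta)+(1-\sigma)\omega(\zeta).
$$

Let $\tau\to0$ and $\kappa\to\infty$, for example with $h$ comparable to $\tau$. We use two sets of data:

(i) $f=0$ and $G_0=yv$, where $y$ is the indicator of the nodes with $\theta_i=0$ (for $\psi\ne0$);

(ii) $G_0=0$ and $\tau^\gamma f^j=e^{-Jj\phi}v$.

By Lemma 2.7, applying $\mathcal R_0$ asymptotically replaces a periodic factor of $v$ by its mean. Induction in (2.3) gives $G^n=\bar G_nv+o(1)$ in $\|\cdot\|_2$ for each fixed $n$. The scalars $\bar G_n$ have the generating functions

$$
\text{(i)}\quad\frac{(1-\sigma)\beta(\zeta)}{\omega_\sigma(\zeta)},\qquad\qquad\text{(ii)}\quad\frac{e^{-J\phi}\zeta}{(1-e^{-J\phi}\zeta)\,\omega_\sigma(\zeta)}.\tag{2.15}
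$$

*Case $\gamma\Lambda_\nu(\theta)>\pi$.* The difference $\arg\omega(e^{J\psi}\zeta)-\arg\omega(\zeta)$ vanishes at $\zeta=0$ and, for a suitable $\psi$, exceeds $\pi$ somewhere. So the nonconstant analytic function $\omega(e^{J\psi}\zeta)/\omega(\zeta)$ takes a negative value in the disc. By the open mapping theorem it takes infinitely many negative rational values. As $\beta$ has only finitely many zeros, we can choose $\sigma$ so that the function (i) has a pole in the open disc. Then $\limsup|\bar G_n|^{1/n}>1$.

*Case $\gamma\Lambda_\nu(\theta)=\pi$.* Suppose that (2.14) holds. For the data (ii) it gives $|\bar G_n|\le Cn^\gamma$, uniformly in $\psi,\sigma,\phi$. Choosing $\phi=\arg\zeta$ in (2.15), we get

$$
|\omega_\sigma(\zeta)|\ge c(1-|\zeta|)^\gamma,\qquad|\zeta|<1.\tag{2.16}
$$

By continuity this holds for all $\sigma\in[0,1]$.

Take a maximizing sequence in the definition of $\Lambda_\nu(\theta)$. After passing to a subsequence, the two points converge to $\zeta_1=e^{J\psi}\zeta_0$ and $\zeta_0$ in the closed disc. They cannot both equal $1$, because $\limsup_{\zeta\to1}|\arg\omega(\zeta)|=\gamma\pi/2$.

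If neither equals $1$, then $\omega(\zeta_1)/\omega(\zeta_0)<0$. Some $\omega_\sigma$ then vanishes at $\zeta_0$ and is differentiable there. Since $\gamma<1$, this contradicts (2.16).

In the remaining case we may assume $\zeta_0=1\ne\zeta_1$, after conjugating and exchanging the points if necessary. Then $\arg\omega(\zeta_1)=\pi-\gamma\varphi_0$ with $0<\varphi_0\le\pi/2$. For $0<\varphi<\varphi_0$, insert $\zeta=1-\eta e^{-J\varphi}$ and $\sigma=\eta^\gamma/|\omega(\zeta_1)|$ in (2.16). Dividing by $\eta^\gamma$ and letting $\eta\downarrow0$ gives

$$
\varphi_0-\varphi\ge|e^{-J\gamma\varphi}-e^{-J\gamma\varphi_0}|\ge c(\cos\varphi)^\gamma\ge c\sin^\gamma(\varphi_0-\varphi).
$$

This fails as $\varphi\uparrow\varphi_0$. ∎

**Remark 2.1.** For $\gamma\ge\gamma_\nu$, unconditional stability fails for the single function $U(x)=e^x$ on $(0,1)$. Its nodal values are rationally independent, since $e$ is transcendental. By Kronecker's theorem, $\Phi$ is dense among the diagonal unitary matrices as $\rho$ varies. Thus (2.14) for all $\rho$ would imply (2.14) for all $U$.

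**Remark 2.2.** The values $\nu=4$, $\gamma=0.9$ and $U(x)=x$ on $(0,1)$ occur in the experiments of [3], with $\rho=1$. Taking $\rho=\pi/(\tau h)$ instead gives the above pattern with $\psi=\pi$ and $\sigma=\frac12$, modulo $2\pi$. Since $\delta_4(-J)=(-2+8J)/3$, the function $\omega_{1/2}(-Jr)=\operatorname{Re}\omega(-Jr)$ changes sign on $0<r<1$. So (2.3) is exponentially unstable at this frequency.

**Remark 2.3.** In the proof of Theorem 2.8, the left side of (B) is $\mathcal O(\kappa)$, and $\kappa$ may grow arbitrarily slowly. For $\gamma\ge\gamma_\nu$, the constant $c_*$ therefore cannot be replaced by a function that tends to infinity as $\tau\to0$.

## 3. Error estimates without regularity assumptions on the solution

Solutions of (1.1) are in general singular at $t=0$ and at the boundary, so the hypothesis of Theorem 2.6 is restrictive. We now take $f=0$ and drop that hypothesis. Let $L_h=\tau^{-\gamma}S$, which does not depend on $\tau$, and let $G_h$ solve

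$$
{}^s_cD_t^\gamma G_h+L_hG_h=0,\qquad G_h(0)=G_0.
$$

We estimate $G^n-G_h(t_n)$ in §3.1 and $G_h-G$ in §3.2.

### 3.1. The error in time

We keep the notation from the proof of Lemma 2.4 and put

$$
Z_i=z-J\theta_i,\qquad B=\beta(\Phi e^{-z}),\qquad\tilde D=\operatorname{diag}(Z_i^\gamma),\qquad\tilde B=\operatorname{diag}(Z_i^{\gamma-1}),\qquad\tilde R=(\tilde D+S)^{-1}.
$$

Since $|Z_i|\ge cm_i$ and $\operatorname{Re}\tilde D_i\ge c|\tilde D_i|$, Lemma 2.2 shows that $\tilde R$ also satisfies (2.10).

**Lemma 3.1.** Assume (A) or (B). Then

$$
|R_{ij}-\tilde R_{ij}|\le C\big(\max_k|Z_k|\big)^\nu\mu^{-1}P_{ij}.\tag{3.1}
$$

If in addition $U$ is Lipschitz and $(\varepsilon\ell)^\gamma\le C\mu$, then

$$
|R_{ij}-\tilde R_{ij}|\le C\big(|Z_j|+\varepsilon\ell+\varepsilon|i-j|\big)\mu^{-1}P_{ij}.\tag{3.2}
$$

*Proof.* Let $\eta=\max_k|Z_k|$ for (3.1), and $\eta=4(|Z_j|+\varepsilon\ell+\varepsilon|i-j|)$ for (3.2). By (2.10), we may assume that $\eta$ is small.

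Write $D-\tilde D=X+Y$, where $X$ keeps the entries with $|Z_k|\le\eta$. Since $\omega(e^{-Z})=Z^\gamma(1+\mathcal O(Z^\nu))$, we have $|X_k|\le C\eta^\nu|\tilde D_k|$. Hence $R_w=(\tilde D+wX+S)^{-1}$ is analytic in $w$ and satisfies (2.10) for $|w|\le c\eta^{-\nu}$. Schwarz's lemma gives

$$
|(R_1-\tilde R)_{ij}|\le C\eta^\nu\mu^{-1}P_{ij}.
$$

For (3.1) we have $Y=0$ and $R_1=R$, so this estimate is proved.

For (3.2) it remains to estimate $R-R_1=-RYR_1$, and we may assume $\varepsilon>0$. Put $\varrho=\eta/(4\varepsilon)\ge\ell+|i-j|$. If $Y_k\ne0$, then $y=|k-j|\ge3\varrho$, and

$$
|Y_k|\le C|Z_k|^{1+\gamma}\le C(\varepsilon y)^{1+\gamma},\qquad P_{ik}\le C(\varrho/y)^{1+\alpha}P_{ij},\qquad P_{kj}\le\ell^\alpha y^{-1-\alpha}.
$$

Summing over $k$, we obtain

$$
|(RYR_1)_{ij}|\le C\mu^{-2}\varepsilon^{1+\gamma}\ell^\alpha\varrho^{1+\gamma-\alpha}P_{ij}\le C\eta\,\mu^{-2}(\varepsilon\ell)^\gamma P_{ij}.\qquad∎
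$$

**Theorem 3.2.** Assume (A) or (B). For $1\le p\le\infty$, the corrected scheme satisfies

$$
\|G^n-G_h(t_n)\|_p\le C\tau^\nu\,\frac{(t_n^{-1}+|\rho|\operatorname{osc}U)^\nu}{1+t_n^\gamma}\,\|G_0\|_p.
$$

*Proof.* The generating function of $(G^n)$ is $RBG_0$, and the Laplace transform of $t\mapsto G_h(\tau t)$ is $\tilde R\tilde BG_0$. As in (2.11), the $(i,j)$ entries of the two solution operators are

$$
\frac{(-n)^{-q}}{2\pi}\int_{I_j}e^{nz}(RB)^{(q)}_{ij}\,d\phi\qquad\text{and}\qquad\frac{(-n)^{-q}}{2\pi}\int_{\mathbb R}e^{nz}(\tilde R\tilde B)^{(q)}_{ij}\,d\phi.
$$

By periodicity we may take $I_j=[\theta_j-\pi,\theta_j+\pi]$.

Expand $(RB)^{(q)}$ into products $RD^{(k_1)}R\cdots D^{(k_r)}RB^{(k)}$, with $0\le r\le q$, $k_l\ge1$ and $k\ge0$. Since $|B_i^{(k)}|\le Cm_i^{\gamma-1-k}$, a chain $i=i_0,\dots,i_{r+1}=j$ contributes at most

$$
C\mu^{-r-1}P_{i_0i_1}\cdots P_{i_ri_{r+1}}\,\underline m^{-\xi},\qquad\xi=q+1-(r+1)\gamma>\nu+1.\tag{3.3}
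$$

The same bound holds for the products with tildes, even with $\underline Z=\min_l|Z_{i_l}|$ in place of $\underline m$. Integration over $\mathbb R$ gives in particular

$$
\|G_h(t_n)\|_p\le C(\mu n^\gamma)^{-1}\|G_0\|_p.\tag{3.4}
$$

Put $\nu'=\nu$ and $\Delta=\tau|\rho|\operatorname{osc}U$. We have

$$
|(D-\tilde D)_i^{(k)}|\le C|Z_i|^{\nu'}m_i^{\gamma-k}\quad(k\ge1),\qquad|(B-\tilde B)_i^{(k)}|\le C|Z_i|^{\nu'}m_i^{\gamma-1-k}\quad(k\ge0).\tag{3.5}
$$

For small $|Z_i|$ this follows from the order conditions, whose remainders are analytic. Otherwise it follows by estimating the two terms separately.

On $I_j$ we have $|Z_j|\le Cm_j\le C(\underline m+\Delta)$. Hence $|Z_k|\le C(\underline m+\Delta)$ whenever $|\theta_k-\theta_j|\le\Delta$. Telescope the difference of two corresponding products, changing one factor at a time. By (3.1) and (3.5), each chain contributes at most (3.3) multiplied by $C(\underline m+\Delta)^{\nu'}$.

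Outside $I_j$ only the products with tildes occur. There $\underline Z+\Delta\ge|Z_j|\ge\pi$, so the same bound holds with $\underline Z$ in place of $\underline m$.

Integrating as in (2.12), we find that the $(i,j)$ entry of the error operator has modulus at most

$$
\frac C{\mu n^\gamma}\sum_{r=0}^q\ \sum_{\text{chains}}(n^{-1}+\Delta)^{\nu'}P_{i_0i_1}\cdots P_{i_ri_{r+1}}.\tag{3.6}
$$

The theorem follows from (2.7) and $\mu n^\gamma\ge c(1+t_n^\gamma)$. ∎

This bound is not small when $\tau|\rho|\operatorname{osc}U\ge1$. For functions such as $U(x)=x$, the time discretization nevertheless converges uniformly far beyond that range.

**Theorem 3.3.** Let $\gamma<\gamma_\nu$, and let $U$ be Lipschitz with $|U(x)-U(y)|\ge c_U|x-y|$ for some $c_U>0$. Suppose that $h^\alpha\le\tau^\gamma$ and $\tau h|\rho|\operatorname{Lip}U\le1$. Then, with or without correction,

$$
\|G^n-G_h(t_n)\|_p\le C(\tau/t_n)^\gamma\|G_0\|_p,\qquad1\le p\le\infty.
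$$

The constant depends on $c_U/\operatorname{Lip}U$ but not on $\rho$. For $p=2$ and $p=\infty$, the exponent $\gamma$ cannot be increased for any $\nu$.

*Proof.* We first show that either $\mu\ge c$ or

$$
\mu\le1\quad\text{and}\quad\varepsilon\ell\le C\mu^{1/\gamma}.\tag{3.7}
$$

We may assume $\varepsilon>0$. Let $k\ge1$ and $\varepsilon k\le2$. If $i$ and $i+k$ are interior nodes, then $|e^{J\theta_i}-e^{J\theta_{i+k}}|\ge c\varepsilon k$. So one of these two points is at distance at least $c\varepsilon k/2$ from $e^{J\phi}$. If $i+k$ is not interior, then $|v_i|=|v_{i+k}-v_i|$. Using $|v_i|^2\le2|v_{i+k}|^2+2|v_{i+k}-v_i|^2$ where necessary, we obtain from (2.4) and (2.8)

$$
\mu^{-1}\le\mu_0^{-1}\le C_2\big((\varepsilon k)^{-\gamma}+k^\alpha/\kappa\big).\tag{3.8}
$$

If $2C_2\mu\le1$, we may choose $k=\lceil(2C_2\mu)^{1/\gamma}/\varepsilon\rceil$, because $\varepsilon\le1$. Then (3.8) gives $\kappa/\mu\le2C_2k^\alpha$, so $\ell\le Ck$. Since $\kappa\ge c$, it also forces $k\ge2$ when $\mu$ is small enough. Thus $\varepsilon k\le2(2C_2\mu)^{1/\gamma}$, which proves (3.7).

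If $\mu\ge c$, both solutions are bounded by $Cn^{-\gamma}\|G_0\|_p$, by (2.13) and (3.4). If (3.7) holds, repeat the proof of Theorem 3.2 with $\nu'=1$, with (3.2) in place of (3.1), and with

$$
\Delta=\varepsilon\Big(\ell+\sum_l|i_l-i_{l+1}|\Big)
$$

for each chain. Only nodes of the chain are now involved, and (3.5) with $\nu'=1$ needs no correction. By (3.6) and (2.7), the error operator has norm at most

$$
C\frac{n^{-1}+\varepsilon\ell}{\mu n^\gamma}\le C\mu^{1/\gamma-1}n^{-\gamma}\le Cn^{-\gamma}.
$$

For sharpness, fix $n\ge7$ and $\tau=T/n$. Take $U(x)=x-a$, $\tau h\rho=2\pi/n$ and $G_0=\Phi^{-n}v$, with $v$ as in §2.4, and let $h\to0$. The diagonal of $\Phi^{j-n}$ is periodic with mean zero for $1\le j<n$. By Lemma 2.7, $G^j\to0$ for $j<n$, and

$$
G^n=\beta_n\big(v/\omega_0+\mathcal O(\tau^\gamma)\big)+o(1)\qquad\text{in }\|\cdot\|_2.
$$

On the other hand, (3.4) remains true if $|e^{J\theta_i}-e^{J\phi}|$ is replaced by $|\theta_i-\phi|$ in (2.8). With this replacement (3.8) holds for every $k$, so the new $\mu$ tends to infinity with $\kappa$. Hence $G_h(t_n)\to0$. For large $n$, the lower limit of the error is therefore at least $cn^{-\gamma}$. ∎

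### 3.2. The error in space

Let $L=-K\nabla_x^{\alpha,\lambda}$. In integral form,

$$
Lu(x)=\frac{-K\kappa_\alpha}{\Gamma(-\alpha)}\int_0^\infty\big(2u(x)-u(x+y)-u(x-y)\big)e^{-\lambda y}y^{-1-\alpha}\,dy.
$$

This operator is coercive on the functions in $H^{\alpha/2}(\mathbb R)$ that vanish outside $(a,b)$, and weak solutions are taken in that space. As in [7, 15], the solution of (1.1) is defined through its Laplace transform. Write $\|\cdot\|_*$ for the norm of $C^{\alpha/2}[a,b]$, and $d(x)$ for the distance from $x$ to $\{a,b\}$.

**Lemma 3.4.** The weak solution of $Lu=F$ in $(a,b)$ satisfies $\|u\|_{C^{\alpha/2}(\mathbb R)}\le C\|F\|_\infty$. If $\|F\|_*<\infty$, there is a grid function $\hat u$ with

$$
|\hat u_i-u(x_i)|\le Ch^{\alpha/2}\|F\|_*,\qquad|(L_h\hat u)_i-F(x_i)|\le Ch^{\alpha/2}d(x_i)^{-\alpha}\|F\|_*.
$$

*Proof.* For $K(-\Delta)^{\alpha/2}$ in place of $L$, the first estimate is [13, Proposition 1.1]. The difference of the two operators maps $C^s(\mathbb R)$ boundedly into $L^\infty$ for $\alpha-1<s<\alpha/2$. Its composition with the solution operator of $K(-\Delta)^{\alpha/2}$ is therefore compact on $L^\infty(a,b)$. The Fredholm alternative and coercivity give the estimate for $L$; see also [16].

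Now normalize $\|F\|_*=1$. Outside $[a,b]$, $Lu$ is a function bounded by $Cd^{-\alpha/2}$. As a distribution, $Lu$ has no part supported at the endpoints. Indeed, $|u|\le Cd^{\alpha/2}$, so testing against a smooth function cut off at distance $\eta$ from an endpoint gives $\mathcal O(\eta^{1-\alpha/2})$.

The symbol $\Psi_h$ of the infinite stencil of $L_h$ is obtained from the symbol $\Psi$ of $L$ by replacing the power $z^\alpha$ with

$$
h^{-\alpha}(1-e^{-hz})^\alpha(r_1e^{hz}+r_2+r_3e^{-hz})=z^\alpha\big(1+\mathcal O(h^2z^2)\big),
$$

where the remainder is analytic in $hz$. Both symbols are smooth and even, and vanish at $0$. Also, $\Psi(\xi)$ is comparable to $\xi^2(1+|\xi|)^{\alpha-2}$. Dividing both symbols by $\xi^2$ when $|\xi|\le1$, we get

$$
|\partial_\xi^j(\Psi_h/\Psi-1)|\le Ch^2(1+|\xi|)^{2-j},\qquad|\xi|\le1/h,\quad j=0,1,2.
$$

Choose $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$. Let $u_h$ be $u$ smoothed by the Fourier multiplier $\chi(h\xi)$, so that $|u_h-u|\le Ch^{\alpha/2}$ on $\mathbb R$. The infinite stencil applied to $u_h$ equals $k_h*Lu$, where $k_h$ has Fourier transform $\chi(h\xi)\Psi_h/\Psi$. The symbol estimate gives

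$$
|k_h(y)|\le Ch(h+|y|)^{-2},\qquad\int k_h=1+\mathcal O(h^2).
$$

Split the convolution into the parts inside and outside $(a,b)$. At an interior node, where $d\ge h$, we find

$$
|k_h*Lu-F|\le C\big(h^{\alpha/2}+hd^{-1-\alpha/2}\big)\le Ch^{\alpha/2}d^{-\alpha}.
$$

Let $\hat u_i=u_h(x_i)$ at the interior nodes. The exterior values of $u_h$ are $\mathcal O(h^{\alpha/2})$. By (2.2), replacing them by zero changes the value of the stencil by at most $Ch^{\alpha/2}d^{-\alpha}$. ∎

**Theorem 3.5.** Let $U,G_0\in C^{\alpha/2}[a,b]$ and assume (A) or (B). At a fixed time $t=t_n>0$, the corrected scheme satisfies

$$
\|G(\cdot,\rho,t)-G^n\|_\infty\le C_{t,U}\big((1+|\rho|)^\nu\tau^\nu+(1+|\rho|)^5h^{\alpha/2}\big)\|G_0\|_*.
$$

*Proof.* By Theorem 3.2, it suffices to estimate $G-G_h$. Invert both Laplace transforms along the segment

$$
\operatorname{Re}z=1/t,\qquad|\operatorname{Im}z|\le|\rho|\|U\|_\infty+1/t,
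$$

continued by rays of direction $e^{\pm J\varphi}$, where $\pi/2<\varphi<\min\{\pi,\pi/(2\gamma)\}$. On and to the right of this contour, $Z=z-J\rho U$ satisfies $|Z|\ge1/t$ and $\operatorname{Re}Z^\gamma\ge0$. Normalize $\|G_0\|_*=1$ and put

$$
Y=1+\|Z^\gamma\|_*+\|Z^{\gamma-1}\|_*\le C_{t,U}(1+|z|+|\rho|).
$$

The transform $u$ of $G$ solves $Lu=F$ with $F=Z^{\gamma-1}G_0-Z^\gamma u$. Coercivity and the embedding $H^{\alpha/2}\subset L^\infty$ give $\|u\|_\infty\le CY$. Then Lemma 3.4 gives $\|u\|_*\le CY^2$, and so $\|F\|_*\le CY^3$.

Let $e$ be the difference between $\hat u$ and the transform of $G_h$. By Lemma 3.4,

$$
|((Z^\gamma+L_h)e)_i|\le CY^4h^{\alpha/2}d(x_i)^{-\alpha}.
$$

We now use a constant barrier, as in [9]. By (2.2), the $i$th row sum of $L_h$ is at least $cd(x_i)^{-\alpha}$. At an index where $|e_i|$ is largest, the left side above is therefore at least $cd(x_i)^{-\alpha}|e_i|$. Hence $\|e\|_\infty\le CY^4h^{\alpha/2}$. Adding the bound for $\hat u-u$ and integrating along the contour proves the theorem. ∎

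## 4. Conclusion

The high order schemes of Chen and Deng are uniformly stable for $\tau|\rho|\operatorname{osc}U\le\theta$ exactly when $\gamma\Lambda_\nu(\theta)<\pi$. The second order scheme is thus unconditionally stable for every $\gamma$, and those of orders three to six are so exactly for $\gamma<\gamma_\nu$. In the stable range, the original convergence theorem extends to order $\tau^\nu+h^2$ in every discrete $L^p$ norm, with no growth of the stability constant in time.

Without regularity assumptions on the solution, the corrected schemes keep order $\nu$ in time. For bi-Lipschitz $U$, the optimal temporal order uniformly in $\rho$ is $\gamma$ in the range of Theorem 3.3. In space we obtain order $\alpha/2$ for Hölder data, while order two still rests on the truncation hypothesis. The modified schemes for nonhomogeneous boundary values in [3, §3] are not covered here.
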